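# An optimal strong invariance principle for the nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph proved that a lattice stochastic heat equation with a Lipschitz coefficient and i.i.d. noise with $2+\kappa$ moments converges in law to the white-noise equation. We prove a Komlós–Major–Tusnády version of this theorem, with matching lower bounds. For the ordinary Laplacian and noise with $q>3$ moments, the best possible coupling error in $L^q$ is exactly of order $n^{-1/4}$. The previous bound was at best $n^{-1/12}$. For $2<q<3$ we obtain $n^{-\frac32(\frac12-\frac1q)}$, and this exponent is also optimal. The results cover all stability indices $1<\alpha\le2$. We also show that finite variance suffices for convergence in law.

## 1. Introduction

### 1.1 Setting

Fix $1<\alpha\le 2$, $\nu>0$, $T>0$ and a Lipschitz function $\sigma:\mathbb R\to\mathbb R$. For $n\ge2$ put
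$$\varepsilon=n^{-1/\alpha},\qquad H=\frac{\alpha-1}{2}.$$
Let $X$ be a random walk on $\mathbb Z$ whose steps have mean $\mu$ and characteristic function $\phi$, and let $P_m(l)=\mathbb P(X_m=l)$. We always assume:

**(W)** $|\phi(\theta)|<1$ for $0<|\theta|\le\pi$, and $\omega(\theta):=|\theta|^{-\alpha}\big|e^{-\mathrm i\mu\theta}\phi(\theta)-e^{-\nu|\theta|^\alpha}\big|\to0$ as $\theta\to0$.

For $0<a\le1$, we write **(W$_a$)** if moreover $\omega(\theta)=O(|\theta|^a)$.

Let $\xi_i(k)$ be i.i.d. copies of a variable $\xi$ with mean $0$ and variance $1$. Define
$$u_{i+1}(k)=\sum_lP_1(l-k)u_i(l)+\varepsilon^H\sigma(u_i(k))\,\xi_i(k),\qquad u_0(k)=v_0(\varepsilon k),$$
and $\bar u_t(x)=u_{[nt]}([x/\varepsilon]-[\mu nt])$.

Let $p_t$ be the density with Fourier transform $e^{-\nu t|\theta|^\alpha}$, and let $W$ be a space-time white noise. The mild solution of $\partial_tv=-\nu(-\Delta)^{\alpha/2}v+\sigma(v)\dot W$ satisfies
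$$v_t(x)=p_t*v_0(x)+\int_0^t\!\!\int p_{t-s}(y-x)\,\sigma(v_s(y))\,W(ds\,dy).$$
A *coupling* is a joint law of $(\xi_i(k))$ and $W$. Its error is
$$\mathcal E_q=\sup_{t\le T,\ x\in\mathbb R}\|\bar u_t(x)-v_t(x)\|_q .$$

### 1.2 Previous results

Joseph [J, Theorem 1.1] assumes (W$_a$) and $\mathbb E|\xi|^{2+\kappa}<\infty$. He proves $\bar u_t(x)\Rightarrow v_t(x)$, with convergence of the moments of even order $2m<2+\kappa$.

His proof couples sums over blocks of a single size $n^s$. For $v_0\equiv0$, his bound on the squared $L^{2m}$ error [J, §3.4] is at least $n^{s-(\alpha-1)/\alpha}+n^{-s/(2m)}$. The resulting rate is therefore at best $\varepsilon^{H/(2m+1)}$. For $\alpha=2$ this is $n^{-1/12}$ in $L^2$ and $n^{-1/20}$ in $L^4$. His tightness theorem [J, Theorem 5.1] uses ten moments when $\alpha=2$. I know of no later improvement for general $\sigma$ and non-Gaussian noise.

Other limit theorems for non-Gaussian noise treat constant $\sigma$ [SZ], linear $\sigma$ [AKQ, CSZ, Pa], or smooth $\sigma$ [CS]. For constant or linear $\sigma$, finite variance is known to suffice.

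Sharp rates are known when the approximating noise is a discretisation or mollification of $W$ itself. For finite differences with $\alpha=2$, the rate $n^{-1/4}$ is due to Gyöngy [G] and its optimality to Davie and Gaines [DG]. See also [JKM, BDG, GHS]. No coupling problem arises in those works.

### 1.3 New results

For $q>2$ define
$$\rho_n=\begin{cases}\varepsilon^{H},&q>\alpha+1,\\ \varepsilon^H\log n,&q=\alpha+1,\\ \varepsilon^{(\alpha+1)(\frac12-\frac1q)},&2<q<\alpha+1.\end{cases}$$
Two further quantities depend neither on the noise nor on $\sigma$:
$$\eta_n^2=\varepsilon^{2H}+\int_{|z|\le\pi/\varepsilon}\omega(\varepsilon z)^2(1\wedge|z|^{-\alpha})\,dz,\qquad I_n=\sup_{t\le T,\,x}|\mathbb E\bar u_t(x)-\mathbb Ev_t(x)|.$$
Under (W), $\eta_n\to0$. Under (W$_a$), $\eta_n=O(\varepsilon^{a\wedge H})$, with an extra factor $\sqrt{\log n}$ if $a=H$. The quantity $I_n$ is the error of the noiseless scheme. It vanishes for constant $v_0$, and every coupling has $\mathcal E_q\ge I_n$.

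**Theorem 1 (strong invariance principle).** Let $q>2$ be real and $\mathbb E|\xi|^q<\infty$. For each $n$ there is a coupling, not depending on $\sigma$ or $v_0$, such that for every bounded deterministic $H$-Hölder function $v_0$,
$$\mathcal E_q\le C(\rho_n+\eta_n+I_n).\tag{1}$$
Moreover, for each $\ell>0$,
$$\Big\|\sup_{t\le T,\,|x|\le\ell}|\bar u_t(x)-v_t(x)|\Big\|_q\le C_\ell\,\varepsilon^{-(\alpha+1)/q}(\rho_n+\eta_n+I_n).\tag{2}$$
The constants do not depend on $n$. They depend on $v_0$ only through bounds on its supremum and its Hölder constant.

**Corollary 2.** Suppose in addition that $\alpha=2$, $\mathbb E|X_1|^3<\infty$ and $q>3$. Then $\mathcal E_q\le Cn^{-1/4}$. The left side of (2) is $O(n^{-\frac14+\frac3{2q}})$, which tends to zero if $q>6$.

Call a coupling *non-anticipating* if, for each $j$, the row $\xi_j(\cdot)$ and the restriction $W_j$ of $W$ to $[\frac jn,\frac{j+1}n)\times\mathbb R$ are each independent of $(\xi_{j'},W_{j'})_{j'<j}$.

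**Theorem 3 (optimality).** Let $v_0$ be as in Theorem 1, let $0<t\le T$, and let $n$ be large.

(a) If $\mathbb E\,\sigma(v_t(x))^2>0$ for some $x$, then every coupling has $\mathcal E_2\ge c\,\varepsilon^H$.

In (b)–(d), take $\sigma\equiv1$ and $v_0\equiv0$.

(b) If $\xi$ is not Gaussian, then (a) holds even when the supremum is restricted to the grid points $(i/n,\varepsilon k)$.

(c) Let $q>2$. If some couplings give $\|\bar u_t(0)-v_t(0)\|_q=O(\varepsilon^\beta)$ with $\beta>(\alpha+1)(\frac12-\frac1q)$, then $\xi$ has a finite moment of order larger than $q$.

(d) Let $\alpha=2$, $\mathbb E\xi^4<\infty$ and $\mathbb E\xi^3\ne0$. Then every non-anticipating coupling has $\|\bar u_t(0)-v_t(0)\|_2\ge c\,n^{-1/4}\sqrt{\log n}$.

Thus, if $q>\alpha+1$, (W$_a$) holds with $a>H$, and $\sigma(v)\not\equiv0$, then
$$\inf_{\text{couplings}}\mathcal E_q\asymp n^{-(\alpha-1)/(2\alpha)}+I_n .$$
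The power of $\varepsilon$ in $\rho_n$ is optimal for every $q>2$. I do not claim that the logarithm at $q=\alpha+1$ is needed, or that $\eta_n$ is sharp when it exceeds $\varepsilon^H$.

**Theorem 4 (finite variance suffices).** Assume only (W) and $\mathbb E|\xi|^q<\infty$, where $q\ge2$. Let $v_0$ be a random continuous function, independent of the noises, with $\sup_x\|v_0(x)\|_q<\infty$. Then the finite-dimensional distributions of $\bar u$ converge to those of $v$, and all absolute moments of order less than $q$ converge. If $x\mapsto v_0(x)$ is continuous in $L^q$, then also $\mathbb E|\bar u_t(x)|^q\to\mathbb E|v_t(x)|^q$.

Continuity in $L^q$ amounts here to local uniform integrability of $|v_0|^q$. A condition of this kind is implicit in the dominated convergence step of [J].

### 1.4 Method

We use the dyadic conditional quantile construction of [KMT], in the Haar form of Koltchinskii [K] and Rio [R1]. Davie [D] used dyadic couplings for stochastic differential equations.

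By Theorem 3(d), an optimal coupling must in general anticipate. Then $u$ and $v$ are Itô integrals in different filtrations and cannot be compared directly. The main new step is to approximate the integrand of $v$ by one that is predictable for *both* noises (Proposition 8). This is cheap when the dyadic rectangles are short in time, whereas the coupling is accurate when they contain many sites. Balancing the two costs determines the shape of the rectangles. No smoothness of $\sigma$, or of the law of $\xi$, is needed.

## 2. Preliminaries

Constants $C,c>0$ do not depend on $n$. We write $|\cdot|_2$ for deterministic $\ell^2$ and $L^2$ norms. In Sections 2–6 the hypotheses of Theorem 1 are in force, and $\bar q=q\wedge4$.

### 2.1 Standard tools

**Martingales.** Let $Y_k$ be centred copies of $Y$, each independent of the past, and let $a_k$ be predictable. For $q\ge2$, the Burkholder–Rosenthal inequality [Bu] and Minkowski's inequality give
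$$\Big\|\sum a_kY_k\Big\|_q\le C\|Y\|_2\Big(\sum\|a_k\|_q^2\Big)^{1/2}+C\|Y\|_q\Big(\sum\|a_k\|_q^q\Big)^{1/q}.\tag{3}$$
In particular, the left side is at most $C\|Y\|_q(\sum\|a_k\|_q^2)^{1/2}$. We apply this to space-time arrays by ordering finite subfamilies row by row and passing to the limit. Similarly, $\|\int\Phi\,dW\|_q^2\le C\iint\|\Phi\|_q^2$ for predictable $\Phi$.

**The limit equation.** Put $p_s=0$ for $s\le0$. The density $p_s$ is symmetric and unimodal, and $p_s(0)=Cs^{-1/\alpha}$. Plancherel's theorem gives
$$\iint_{\mathbb R^2}|p_{s+h}(y+w)-p_s(y)|^2\,ds\,dy\le C(|h|^{1/\alpha}+|w|)^{2H}.\tag{4}$$
On bounded time intervals, for every $p<\infty$,
$$\|v_t(x)\|_p\le C,\qquad\|v_t(x)-v_s(y)\|_p\le C(|t-s|^{1/\alpha}+|x-y|)^H.\tag{5}$$
The first bound is in [FK]. The second follows from the first, from (4), and from the Hölder continuity of $v_0$.

**Normal approximation.** Let $\mathsf d_p$ be the Wasserstein distance of order $p\ge1$. For independent centred $Y_k$ with $B^2=\sum\mathbb EY_k^2>0$,
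$$\mathsf d_p\Big(\sum Y_k,\,N(0,B^2)\Big)^p\le C_pB^{-2}\sum\mathbb E|Y_k|^{p+2}.\tag{6}$$
This is due to Rio [R2] for $p\le2$ and to Bobkov [Bo] for all $p$.

**Gaussian Poincaré inequality.** Let $D$ be the Malliavin derivative and $\mathcal K$ a closed subspace of $L^2(\mathbb R_+\times\mathbb R)$. For $Y\in\mathbb D^{1,q}$,
$$\|Y-\mathbb E[Y\mid W(\mathcal K)]\|_q\le C\,\|\operatorname{dist}(DY,\mathcal K)\|_q.\tag{7}$$
For smooth cylindrical $Y$, this is the Maurey–Pisier inequality [Pi] applied in the coordinates orthogonal to $\mathcal K$. The general case follows by density.

**Discrete Gronwall inequality.** By (W), $|\phi(\theta)|\le e^{-c|\theta|^\alpha}$ on $[-\pi,\pi]$. Hence
$$|P_m|_2^2\le\sup_lP_m(l)\le C(m+1)^{-1/\alpha}.\tag{8}$$
Also,
$$\varepsilon^{2H}\sum_{m\ge1}m^{-1/\alpha}e^{-\beta m/n}\le\int_0^\infty s^{-1/\alpha}e^{-\beta s}ds\longrightarrow0\qquad(\beta\to\infty).\tag{9}$$
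By induction, for a large $\beta$ independent of $n$,
$$e_i\le b+C\varepsilon^{2H}\sum_{j<i}(i-j)^{-1/\alpha}e_j\ \ (0\le i\le nT)\quad\Longrightarrow\quad e_i\le2b\,e^{\beta i/n}.\tag{10}$$

### 2.2 The moving frame and the kernels

For a site $z=(j,l)\in\mathbb L=\mathbb Z_+\times\mathbb Z$, which we say lies in row $j$, set
$$\xi(z)=\xi_j(l-[\mu j]),\quad U(z)=u_j(l-[\mu j]),\quad V(z)=v_{j/n}(\varepsilon l),\quad F(z)=\sigma(V(z)).$$
The cell $Q_z=[\frac jn,\frac{j+1}n)\times[\varepsilon l,\varepsilon(l+1))$ has area $\varepsilon^{\alpha+1}$. We embed $\ell^2(\mathbb L)$ isometrically in $L^2(\mathbb R_+\times\mathbb R)$ by
$$f\mapsto\varepsilon^{-(\alpha+1)/2}\sum_zf(z)1_{Q_z}.$$
The variables $g(z)=\varepsilon^{-(\alpha+1)/2}W(Q_z)$ are i.i.d. standard normal.

Fix a target site $z_0=(i,k)$ with $i\le nT$. All estimates will be uniform in $z_0$. Put
$$\Psi(s,y)=p_{i/n-s}(y-\varepsilon k),\qquad\tilde K(j,l)=\varepsilon^HP_{i-1-j}(l-k+[\mu i]-[\mu j])\,1_{j<i}.$$
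Then
$$U(z_0)-\mathbb EU(z_0)=\sum_z\tilde K(z)\sigma(U(z))\xi(z),\qquad V(z_0)-\mathbb EV(z_0)=\int\Psi\,\sigma(v)\,dW.\tag{11}$$
Let $K$ be the orthogonal projection of $\Psi$ on $\ell^2(\mathbb L)$, that is, $K(z)=\varepsilon^{-(\alpha+1)/2}\int_{Q_z}\Psi$. It vanishes in rows $j\ge i$, and
$$K\ge0,\qquad|K|_2\le C,\qquad\sum_lK(j,l)\le\varepsilon^H.\tag{12}$$

**Lemma 5.** $|\Psi-K|_2^2+|K-\tilde K|_2^2=|\Psi-\tilde K|_2^2\le C\eta_n^2$.

*Proof.* The equality is Pythagoras' theorem. By scaling,
$$|\Psi-\tilde K|_2^2=\varepsilon^{2H}\sum_{m<i}\int_m^{m+1}\!\!\int|P_m([w]+b_m)-p_\tau(w)|^2\,dw\,d\tau,$$
where the $b_m$ are integers with $|b_m-\mu m|\le C$. The term $m=0$ of the sum is bounded.

For $m\ge1$ we use Plancherel's theorem. The function $w\mapsto P_m([w]+b_m)$ has Fourier transform $\phi(\theta)^me^{-\mathrm i\theta b_m}\chi(\theta)$, where $\chi(\theta)=(e^{\mathrm i\theta}-1)/(\mathrm i\theta)$.

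For $|\theta|\le\pi$ we have $\sum_{h\ne0}|\chi(\theta+2\pi h)|^2\le C\theta^2$. Since $\phi$ is periodic, the frequencies outside $[-\pi,\pi]$ contribute at most
$$C\int\theta^2e^{-2cm|\theta|^\alpha}d\theta+Ce^{-cm}\le Cm^{-3/\alpha}.$$
On $[-\pi,\pi]$, the two transforms differ by at most
$$Ce^{-cm|\theta|^\alpha}\big(|\theta|+m|\theta|^\alpha\omega(\theta)\big).$$
The term $|\theta|$ again contributes $Cm^{-3/\alpha}$, which is summable. For the other term, use
$$\sum_{m\le nT}(m|\theta|^\alpha)^2e^{-2cm|\theta|^\alpha}\le C(n\wedge|\theta|^{-\alpha})$$
and substitute $\theta=\varepsilon z$. ∎

## 3. The coupling

**Lemma 6.** Let $S',S''$ be independent sums of $N$ independent copies of $\xi$. Put $S=S'+S''$ and $Z=(S'-S'')/\sqrt{2N}$. There is a standard normal variable $G$, a function of $S',S''$ and an independent uniform variable, that is independent of $S$ and satisfies
$$\mathbb E|Z-G|^2\le CN^{1-\bar q/2},\qquad\mathbb E|Z-G|^q\le CN^{1-q/2}.$$

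*Proof.* Let $\mathsf F_S$ be the conditional distribution function of $Z$ given $S$. Let $\upsilon$ be the uniform variable and $\Phi$ the standard normal distribution function. Set
$$G=\Phi^{-1}\big((1-\upsilon)\mathsf F_S(Z-)+\upsilon\,\mathsf F_S(Z)\big).$$
Given $S$, the variable $G$ is standard normal and $(Z,G)$ is the monotone coupling. This coupling is optimal for every $\mathsf d_p$.

Write $S'=\sum\xi_k'$ and $S''=\sum\xi_k''$. Let $\mathcal P$ be generated by the unordered pairs $\{\xi_k',\xi_k''\}$. Then $S$ is $\mathcal P$-measurable. Given $\mathcal P$, the variable $Z$ is a sum $\sum\pm a_k$ with independent fair signs, where $a_k=|\xi_k'-\xi_k''|/\sqrt{2N}$.

Put $B^2=\sum a_k^2$, so that $\mathbb EB^2=1$. Convexity of $\mathsf d_p^p$ and (6) give, with $0/0=0$,
$$\mathbb E|Z-G|^p\le\mathbb E\,\mathsf d_p\big(\operatorname{Law}(Z\mid\mathcal P),N(0,1)\big)^p\le C\,\mathbb E\frac{\sum a_k^{p+2}}{B^2}+C\,\mathbb E|B-1|^p.\tag{13}$$
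Let $b_p=\sum\mathbb Ea_k^p$. Then $b_p\le CN^{1-p/2}$ for $2\le p\le q$.

Write $B^2-1=Z_1+Z_2$, where $Z_1$ and $Z_2$ are the centred versions of $\sum a_k^21_{a_k\le1}$ and $\sum a_k^21_{a_k>1}$. We have $|B-1|\le\psi(|B^2-1|)$ for the increasing subadditive function $\psi(x)=x\wedge\sqrt x$. Thus $|B-1|\le|Z_1|+|Z_2|^{1/2}$.

Since $\mathbb EZ_1^2\le b_{\bar q}$ and $\mathbb E|Z_2|\le2b_{\bar q}$, we get $\mathbb E|B-1|^2\le Cb_{\bar q}$. Rosenthal's inequalities, for centred summands with exponent $q$ and for nonnegative summands with exponent $q/2$, give
$$\mathbb E|B-1|^q\le C(b_{\bar q}^{q/2}+b_q)\le CN^{1-q/2}.$$

It remains to bound the first term on the right of (13). For $p=q$ it is at most $Cb_q$, because $a_k\le B$. For $p=2$ there are two cases.

- If $B\ge\frac12$, then $a_k^4/B^2\le a_k^2\wedge4a_k^4\le4a_k^{\bar q}$.
- If $B<\frac12$, then $\sum a_k^4/B^2\le B^2\le|B-1|^2$.

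So for $p=2$ the term is at most $Cb_{\bar q}$. ∎

**The rectangles.** Put
$$\lambda=\frac{\bar q}{2(\alpha+1)}\in\Big(\frac1{\alpha+1},1\Big),\qquad\gamma=\frac{\alpha+1}{\bar q}-1.$$
Let $r_*$ be the least $r$ with $2^{\lceil\lambda r\rceil}\ge1/\varepsilon$. Define widths $L_r$ and heights $M_r$ by
$$M_rL_r=2^r,\qquad L_r=2^{\lceil\lambda r\rceil}\ \ (r\le r_*),\qquad M_r=M_{r_*}\ \ (r\ge r_*).$$
Each step doubles exactly one of $M_r,L_r$, and $M_r\le L_r^\alpha$ for all $r$. For $r\le r_*$ we have $2^r\asymp L_r^{2(\alpha+1)/\bar q}$. Using $H+1=(\alpha+1)/2$, this gives
$$(M_r/L_r)^{1/2}\asymp2^{r(2-\bar q)/4}L_r^H\asymp L_r^\gamma\quad(r\le r_*),\qquad\varepsilon^H\sum_{r\le r_*}L_r^\gamma\le C\rho_n.\tag{14}$$

Let $\mathcal R_r$ be the partition of $\mathbb L$ into the rectangles $[aM_r,(a+1)M_r)\times[bL_r,(b+1)L_r)$ with $a\in\mathbb Z_+$, $b\in\mathbb Z$. For $r\ge1$, each $R\in\mathcal R_r$ is the union of two members $R'$ and $R''=R'+e_r$ of $\mathcal R_{r-1}$. Here $e_r$ is $(M_r/2,0)$ or $(0,L_r/2)$. Set
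$$h_R=2^{-r/2}(1_{R'}-1_{R''}).$$
Let $A_r$ denote averaging over the rectangles of $\mathcal R_r$. Then $A_{r-1}-A_r$ is the projection on the span of $\{h_R:R\in\mathcal R_r\}$. Since $A_0$ is the identity and $A_r\to0$ strongly, the $h_R$ form an orthonormal basis of $\ell^2(\mathbb L)$.

**The white noise.** Take the array $\xi$, i.i.d. uniform variables $\upsilon_R$, and a white noise $W'$, all independent. Put $S_R=\sum_{z\in R}\xi(z)$ and $Z_R=\sum_zh_R(z)\xi(z)$. Let $G_R$ be the variable that Lemma 6 builds from $(S_{R'},S_{R''},\upsilon_R)$.

For each $r$, the family $(G_R)_{R\in\mathcal R_r}$ is i.i.d. standard normal. It is independent of the collection formed by $(S_R)_{R\in\mathcal R_r}$ and the uniforms of higher levels. That collection determines all $G_R$ of higher levels. Hence all the $G_R$ are independent, and
$$W(\varphi)=\sum_R\langle\varphi,h_R\rangle G_R+W'(\varphi^\perp)$$
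is a white noise. Here $\varphi^\perp$ is the component of $\varphi$ orthogonal to $\ell^2(\mathbb L)$. This is our coupling. Note that $G_R=\sum_zh_R(z)g(z)$.

**Three filtrations.** Let $\mathcal K_j$ be the closed span of the $h_R$ with $R$ contained in rows $<j$, together with the functions supported in $[0,j/n)\times\mathbb R$ that have mean zero on every cell. Define:

- $\mathcal F_j$, generated by $W$ on $[0,j/n)\times\mathbb R$;
- $\mathcal G_j$, generated by $W'$, the $\xi(z)$ in rows $<j$, and the $\upsilon_R$ with $R$ contained in rows $<j$;
- $\mathcal H_j$, generated by $W(\mathcal K_j)$.

Row $j$ of $g$ is independent of $\mathcal F_j$, and row $j$ of $\xi$ is independent of $\mathcal G_j$. By construction,
$$\mathcal H_j\subset\mathcal F_j\cap\mathcal G_j .$$

## 4. The cost of forgetting

**Lemma 7.** For integers $0\le s\le j\le nT$ and finitely supported deterministic $(c_l)$,
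$$\Big\|\sum_lc_l\big(F(j,l)-\mathbb E[F(j,l)\mid\mathcal F_s]\big)\Big\|_q\le C\varepsilon^H(j-s)^{1/2}|c|_2,\tag{15}$$
$$\|F(j,l)-\mathbb E[F(j,l)\mid\mathcal H_j]\|_q\le C\rho_n.\tag{16}$$

*Proof.* **Step 1: a derivative bound.** We show that $\sigma(v_t(x))\in\mathbb D^{1,q}$ and, for almost every $(s,y)$,
$$\|D_{s,y}\sigma(v_t(x))\|_q\le Cp_{t-s}(y-x).\tag{17}$$
For $\alpha=2$ this is known; see [CKNP], where it is also combined with Poincaré inequalities. We give a proof for all $\alpha$. First,
$$p_a(w)p_b(x-w)\le C(a^{-1/\alpha}+b^{-1/\alpha})\,p_{a+b}(x).\tag{18}$$
For $\alpha=2$, this is the bound on the density of a Brownian bridge. For $\alpha<2$, use $p_t(x)\asymp t^{-1/\alpha}\wedge t|x|^{-1-\alpha}$ [BG]. The smaller factor on the left is at most $C(a+b)^{-1/\alpha}$. It is also at most $C(a+b)|x|^{-1-\alpha}$, because $|w|\vee|x-w|\ge|x|/2$. So it is at most $Cp_{a+b}(x)$. The larger factor is at most $C(a^{-1/\alpha}+b^{-1/\alpha})$, which proves (18). Consequently
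$$\int p_a(w)^2p_b(x-w)^2dw\le C(a^{-1/\alpha}+b^{-1/\alpha})\,p_{a+b}(x)^2.\tag{19}$$

Let $v^m$ be the Picard iterates started from $v^0_t=p_t*v_0$. They are uniformly bounded in $L^q$ and converge to $v$ in $L^q$. The Lipschitz chain rule and the rule for differentiating Itô integrals [N, §§1.2–1.3] give
$$\|D_{s,y}v^{m+1}_t(x)\|_q^2\le C_1p_{t-s}(y-x)^2+C_1\int_s^t\!\!\int p_{t-\tau}(w-x)^2\|D_{s,y}v^m_\tau(w)\|_q^2\,dw\,d\tau.$$
The integral $\int_s^te^{-\beta(t-\tau)}\big((t-\tau)^{-1/\alpha}+(\tau-s)^{-1/\alpha}\big)d\tau$ tends to zero as $\beta\to\infty$, uniformly in $0\le s<t\le T$. So for large $\beta$, induction and (19) give
$$\|D_{s,y}v^m_t(x)\|_q^2\le2C_1e^{\beta(t-s)}p_{t-s}(y-x)^2.$$
Thus (17) holds for $\sigma(v^m_t(x))$, uniformly in $m$. It passes to the limit by weak compactness of the derivatives [N, Lemma 1.5.3], since the bound defines a closed convex set.

**Step 2: proof of (15).** By (7), (17) and Minkowski's inequality, the square of the left side is at most
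$$C\int_0^{(j-s)/n}\sum_{l,l'}|c_lc_{l'}|\,p_{2\tau}(\varepsilon(l-l'))\,d\tau\le C|c|_2^2\int_0^{(j-s)/n}\big(p_{2\tau}(0)+\varepsilon^{-1}\big)d\tau.$$
We used unimodality to bound $\sum_lp_{2\tau}(\varepsilon l)$. The last integral is at most $C\varepsilon^{2H}(j-s)$.

**Step 3: proof of (16).** Put $s_r(j)=M_r[j/M_r]$. The rows $[0,j)$ split into $[0,s_{r_*}(j))$ and the strips $J_r=[s_{r+1}(j),s_r(j))$ for $0\le r<r_*$.

The first region is tiled by $\mathcal R_r$ for every $r$. So every $L^2$ function supported on its cells belongs to $\mathcal K_j$.

Each nonempty $J_r$ has height $M_r$ and is tiled by $\mathcal R_r$. For such a tile $R$, let $Q_R$ be the union of its cells. Every mean-zero function on $Q_R$ belongs to $\mathcal K_j$. Hence, for $\varphi$ supported in $[0,j/n)\times\mathbb R$,
$$\operatorname{dist}(\varphi,\mathcal K_j)^2\le\sum_{r<r_*}\ \sum_{R\in\mathcal R_r,\ R\subset J_r\times\mathbb Z}\frac1{|Q_R|}\Big(\int_{Q_R}\varphi\Big)^2.$$
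Take $\varphi=DF(j,l)$. By (17), the sum of $\|\int_{Q_R}\varphi\|_q$ over the tiles of $J_r$ is at most $CM_r/n$. Also $|Q_R|=M_rL_r\varepsilon/n$. By (7) and (14), the square of the left side of (16) is at most
$$C\sum_{r<r_*}\frac{(M_r/n)^2}{M_rL_r\varepsilon/n}=C\varepsilon^{2H}\sum_{r<r_*}\frac{M_r}{L_r}\le C\rho_n^2.\qquad∎$$

## 5. An integrand that is predictable for both noises

For a random array $f$ on $\mathbb L$, put
$$[\![f]\!]=\Big(\sum_z\|f(z)\|_q^2\Big)^{1/2}.$$
Call $f$ *$\mathcal H$-predictable* if $f(j,\cdot)$ is $\mathcal H_j$-measurable for every $j$, and likewise for $\mathcal F$ and $\mathcal G$. By (3),
$$\Big\|\sum_z f\xi\Big\|_q\le C[\![f]\!]\ \ \text{if $f$ is $\mathcal G$-predictable},\qquad\Big\|\sum_z fg\Big\|_q\le C[\![f]\!]\ \ \text{if $f$ is $\mathcal F$-predictable}.\tag{20}$$

**Proposition 8.** Let $f(z)=K(z)F(z)$. There is an $\mathcal H$-predictable array $\hat f$ such that
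$$[\![f-\hat f]\!]\le C\rho_n,\qquad\Big\|\sum_z\hat f(z)\big(\xi(z)-g(z)\big)\Big\|_q\le C\rho_n.$$

*Proof.* Let $s(R)$ be the first row of $R$. Define
$$a_R=\mathbb E\big[\langle f,h_R\rangle\mid\mathcal H_{s(R)}\big],\qquad\hat f=\sum_{r\ge1}\sum_{R\in\mathcal R_r}a_Rh_R.$$
Each term is $\mathcal H$-predictable.

**Step 1: summation by parts.** Put $f^r(j,l)=\mathbb E[f(j,l)\mid\mathcal H_{s_r(j)}]$. The level-$r$ part of $\hat f$ is $(A_{r-1}-A_r)f^r$, and
$$\sum_{r=1}^m(A_{r-1}-A_r)f^r=f^0+\sum_{r=1}^mA_{r-1}(f^r-f^{r-1})-A_mf^m.$$
We have $f^r=f^{r_*}$ for $r\ge r_*$. With $\varphi(z)=\|f(z)\|_q$, we also have $[\![A_mf^m]\!]\le|A_m\varphi|_2\to0$. So the series for $\hat f$ converges in $[\![\cdot]\!]$, and
$$f-\hat f=(f-f^0)+\sum_{r=1}^{r_*}A_{r-1}(f^{r-1}-f^r).\tag{21}$$

**Step 2: the first bound.** By (12) and (16), $[\![f-f^0]\!]\le C\rho_n$.

Fix $R\in\mathcal R_{r-1}$. The numbers $s=s_r(j)$ and $s'=s_{r-1}(j)$ are constant on $R$. With $Y=\sum_{z\in R}f(z)$,
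$$\sum_{z\in R}(f^{r-1}-f^r)(z)=\mathbb E[Y\mid\mathcal H_{s'}]-\mathbb E[Y\mid\mathcal H_s].\tag{22}$$
This vanishes unless $s'=s+M_r/2$, so assume that equality holds.

Since $M_r$ divides $s$, a dyadic interval containing $s-1$ and $s$ also contains $s'$. Therefore every rectangle contained in rows $<s'$ lies either in rows $<s$ or in rows $[s,s')$. It follows that $\mathcal H_{s'}$ is generated by $\mathcal H_s$ and a family of variables independent of $\mathcal F_s$. Hence
$$\mathbb E\big[\mathbb E[Y\mid\mathcal F_s]\mid\mathcal H_{s'}\big]=\mathbb E[Y\mid\mathcal H_s].$$
The $L^q$ norm of (22) is thus at most $\|Y-\mathbb E[Y\mid\mathcal F_s]\|_q$. Applying (15) to each row of $R$, and then Cauchy–Schwarz, bounds this by $C\varepsilon^HM_r|K1_R|_2$. Therefore
$$[\![A_{r-1}(f^{r-1}-f^r)]\!]^2\le C\,2^{-r}\varepsilon^{2H}M_r^2\,|K|_2^2\le C\varepsilon^{2H}M_r/L_r.$$
Now (21) and (14) give $[\![f-\hat f]\!]\le C\rho_n$.

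**Step 3: the size of the coefficients.** Put $m_r=1\wedge\varepsilon L_r$. We claim that
$$\sup_{R\in\mathcal R_r}\|a_R\|_q\le C\varepsilon^HM_r2^{-r/2},\qquad\sum_{R\in\mathcal R_r}\|a_R\|_q^2\le Cm_r^{2H}.\tag{23}$$
We have $\|a_R\|_q\le\|\langle f,h_R\rangle\|_q$, so the first bound follows from the row sums in (12). For the second, Cauchy–Schwarz gives
$$\sum_{R\in\mathcal R_r}\|a_R\|_q^2\le\tfrac12\sum_z\|f(z)-f(z+e_r)\|_q^2.$$
The right side is at most $2[\![f]\!]^2\le C$. Also,
$$f(z)-f(z+e_r)=\big(K(z)-K(z+e_r)\big)F(z)+K(z+e_r)\big(F(z)-F(z+e_r)\big).$$
The shift $e_r$ moves time by at most $M_r/n\le(\varepsilon L_r)^\alpha$ and space by at most $\varepsilon L_r$. Cell averaging commutes with this shift. So (4), (5) and (12) bound the same sum by $C(\varepsilon L_r)^{2H}$. This proves (23).

**Step 4: the second bound.** By (20) and Step 1,
$$\sum_z\hat f(\xi-g)=\sum_{r\ge1}\Sigma_r,\qquad\text{where }\Sigma_r=\sum_{R\in\mathcal R_r}a_R(Z_R-G_R).$$
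For fixed $r$, the variables $Z_R-G_R$ are i.i.d. and centred. Those with $s(R)=s$ are jointly independent of $\mathcal G_s$. Their coefficients, and all terms of $\Sigma_r$ with $s(R)<s$, are $\mathcal G_s$-measurable. So (3) applies to $\Sigma_r$.

Lemma 6 gives $\|Z_R-G_R\|_2\le C2^{r(2-\bar q)/4}$ and $\|Z_R-G_R\|_q\le C(2^{-r/2})^{1-2/q}$. We combine these with (23) and the inequality $\sum\|a_R\|_q^q\le\sup\|a_R\|_q^{q-2}\sum\|a_R\|_q^2$. The result is
$$\|\Sigma_r\|_q\le C\,2^{r(2-\bar q)/4}m_r^H+C\,(\varepsilon^H/L_r)^{1-2/q}\,m_r^{2H/q}.$$
For $r\le r_*$, the first term is at most $C\varepsilon^HL_r^\gamma$ by (14). The second is at most $C\varepsilon^HL_r^{(\alpha+1)/q-1}\le C\varepsilon^HL_r^\gamma$.

For $r\ge r_*$ we have $m_r=1$ and $L_{r+1}=2L_r$. So both terms decay geometrically from their values at $r_*$. By (14), $\sum_r\|\Sigma_r\|_q\le C\rho_n$. ∎

## 6. Proof of Theorem 1 and Corollary 2

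By (11), and up to a deterministic term bounded by $I_n$, the difference $U(z_0)-V(z_0)$ equals
$$\sum\big(\tilde K\sigma(U)-\hat f\big)\xi+\sum\hat f(\xi-g)+\sum(\hat f-f)g+\Big(\sum fg-\int\Psi\,\sigma(v)\,dW\Big).$$

The second and third terms have $L^q$ norm at most $C\rho_n$, by Proposition 8 and (20).

The fourth term is an Itô integral against $W$. Its norm is at most $C|\Psi-K|_2+C\varepsilon^H\le C\eta_n$, by (5) and Lemma 5.

The integrand of the first term is $\mathcal G$-predictable. By (20), the norm of that term is at most
$$C[\![\tilde K\sigma(U)-\hat f]\!]\le C[\![\tilde K(\sigma(U)-\sigma(V))]\!]+C[\![(\tilde K-K)F]\!]+C[\![f-\hat f]\!].$$
The field $V$ need not be $\mathcal G$-predictable, but it enters only after the martingale inequality has been applied. The last two terms are at most $C(\eta_n+\rho_n)$.

Put $e_i=\sup_k\|U(i,k)-V(i,k)\|_q^2$. Using (8), we obtain
$$e_i\le C(\rho_n+\eta_n+I_n)^2+C\varepsilon^{2H}\sum_{j<i}(i-j)^{-1/\alpha}e_j.$$
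By (10), the bound (1) holds at grid points.

For general $(t,x)$, we have $\bar u_t(x)=U(i,k)$ with $i=[nt]$ and some $k$ satisfying $|\varepsilon k-x|\le C\varepsilon$. Rescale the box $[\frac in,\frac{i+1}n]\times[\varepsilon k-C\varepsilon,\varepsilon k+C\varepsilon]$ to unit size. Kolmogorov's criterion and (5), with $p$ large, show that the oscillation of $v$ on this box has $L^q$ norm at most $C\varepsilon^H$. This proves (1).

The region in (2) involves $O(\varepsilon^{-(\alpha+1)})$ such boxes. Summing $q$-th powers over them proves (2). ∎

In Corollary 2, the third moment of $X_1$ gives (W$_1$), so $\eta_n\le C\varepsilon^{1/2}$. By (6) with $p=1$, the $\mathsf d_1$ distance between $X_i-\mu i$ and $N(0,2\nu i)$ is bounded in $i$. The Hölder continuity of $v_0$ and Jensen's inequality then give $I_n\le C\varepsilon^{1/2}$. Since $\varepsilon^{1/2}=n^{-1/4}$, the corollary follows. ∎

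## 7. Proof of Theorem 3

**(a)** Put $x_n=\varepsilon[x/\varepsilon]$. Since $\bar u_t(x_n)=\bar u_t(x_n+\varepsilon/2)$, we have $2\mathcal E_2\ge\|v_t(x_n)-v_t(x_n+\varepsilon/2)\|_2$. The Itô isometry and scaling give
$$4\mathcal E_2^2\ge\varepsilon^{2H}\int_0^1\!\!\int|p_s(y)-p_s(y-\tfrac12)|^2\ \mathbb E\,\sigma\big(v_{t-s/n}(x_n+\varepsilon y)\big)^2\,dy\,ds.$$
By (5) and Fatou's lemma, the integral has a positive lower limit.

**(b)** We have $\varepsilon^H\xi_i(k)=u_{i+1}(k)-\sum_lP_1(l-k)u_i(l)$. The same linear combination of the corresponding grid values of $v$ is Gaussian. So twice the grid error is at least $\varepsilon^H$ times the $\mathsf d_2$ distance from the law of $\xi$ to the set of Gaussian laws, degenerate ones included. That set is closed, so the distance is positive.

**(c)** Put $N=\varepsilon^{-(\alpha+1)}$ and $b=\beta q/(\alpha+1)$, so that $2+2b>q$. Write $Y=\bar u_t(0)=\sum_zc_z\xi(z)$. The local limit theorem gives $P_m(l)\ge c\varepsilon$ for $nt/2\le m\le nt$ and $|l-\mu m|\le1/\varepsilon$. Hence at least $cN$ of the coefficients $c_z$ exceed $cN^{-1/2}$.

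Since $v_t(0)$ has a fixed Gaussian law,
$$\mathbb P(|Y|>\log N)\le\mathbb P(|v_t(0)|>\log N-1)+\|Y-v_t(0)\|_q^q\le CN^{-b}.$$
Let $Y'=\sum c_z\xi'(z)$ be an independent copy of $Y$. Lévy's inequality gives
$$\mathbb P\Big(\sup_z|c_z(\xi(z)-\xi'(z))|>2\log N\Big)\le2\,\mathbb P(|Y-Y'|>2\log N)\le CN^{-b}.$$
By independence, $\mathbb P(|\xi-\xi'|>C\sqrt N\log N)\le CN^{-1-b}$. Successive values of $N$ have bounded ratios. So $\xi-\xi'$, and hence $\xi$, has all moments of order less than $2+2b$.

**(d)** For a non-anticipating coupling, the contributions of different time strips to $\bar u_t(0)-v_t(0)$ are orthogonal. Hence
$$\|\bar u_t(0)-v_t(0)\|_2^2\ge\varepsilon\sum_{1\le m<[nt]}|P_m|_2^2\,\|Y_m-G_m\|_2^2,$$
where $G_m$ is centred Gaussian and $Y_m$ has the law of $\sum_lP_m(l)\xi_0(l)/|P_m|_2$. We have $\|Y_m\|_4\le C$.

Suppose $\|Y_m-G_m\|_2\le1$. Then $\|G_m\|_4\le C$. Since $\sum P_m^3\ge(\sum P_m^2)^2$,
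$$|\mathbb E\xi^3|\,|P_m|_2\le|\mathbb EY_m^3|=|\mathbb E(Y_m^3-G_m^3)|\le C\|Y_m-G_m\|_2.$$
So in all cases $\|Y_m-G_m\|_2\ge c|P_m|_2$. The local limit theorem gives $|P_m|_2^4\ge c/m$. The squared error is therefore at least $c\,n^{-1/2}\log n$. ∎

## 8. Proof of Theorem 4

By (3), (8) and (10), $\|\bar u_t(x)\|_q$ is bounded uniformly in $n$, $t\le T$ and $x$. So convergence in law implies convergence of the moments of order less than $q$.

**Step 1: regular data.** Suppose the supremum and the Lipschitz constant of $v_0$ are bounded by a deterministic constant. We show that the finite-dimensional laws converge in $\mathsf d_q$.

By (W), if $i_n/n\to s$ then $\varepsilon(X_{i_n}-\mu i_n)$ converges in law to $p_s(y)\,dy$, read as $\delta_0$ if $s=0$. Weak convergence is metrised by the bounded Lipschitz distance. Therefore $I_n\to0$, uniformly over deterministic data with these bounds. If $q>2$, the claim follows by applying Theorem 1 conditionally on $v_0$.

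If $q=2$, truncate, centre and normalise $\xi$ to get a bounded $\xi'$ with $\|\xi-\xi'\|_2\le\delta$. Let $u'$ be the scheme driven by $\xi'$. Write
$$\sigma(u)\xi-\sigma(u')\xi'=(\sigma(u)-\sigma(u'))\xi'+\sigma(u)(\xi-\xi').$$
Then (3), (8) and (10) give $\|u_i(k)-u_i'(k)\|_2\le C\delta$ for $i\le nT$, with $C$ independent of $n$ and $\delta$. Apply the previous case to $u'$ and let $\delta\to0$.

**Step 2: general data.** Put
$$v_0^N(x)=N\int_x^{x+1/N}\big((-N)\vee v_0(y)\wedge N\big)\,dy,\qquad\Delta_N=|v_0-v_0^N|^2.$$
Step 1 applies to the corresponding solutions $u^N$ and $v^N$. Almost surely $\Delta_N\to0$ locally uniformly, and $\sup_{N,y}\|\Delta_N(y)\|_{q/2}<\infty$.

Let $d_i(k)=\mathbb E[|u_i(k)-u_i^N(k)|^q\mid v_0]^{2/q}$, and regard $P_m$ as a Markov operator. Jensen's inequality, (3) and (8) give
$$d_i\le2P_id_0+C\varepsilon^{2H}\sum_{j<i}(i-j)^{-1/\alpha}P_{i-1-j}d_j.$$
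For large $\beta$, induction and (9) yield
$$d_i\le2e^{\beta i/n}\sum_{m=0}^i2^{-m}P_{i-m}d_0.$$
The analogous quantity for $v-v^N$ satisfies
$$d_t\le2p_t*\Delta_N+C\int_0^t(t-s)^{-1/\alpha}\,p_{t-s}*d_s\,ds.$$
Iterating gives $d_t\le C\,p_t*\Delta_N$.

Fix $(t,x)$, and put $i=[nt]$ and $k=[x/\varepsilon]-[\mu nt]$. Both conditional errors at $(t,x)$ are at most $C\int\Delta_N\,d\pi$, where $\pi$ is one of the measures
$$p_t(y-x)\,dy,\qquad\sum_{m\le i}2^{-m}\operatorname{Law}\big(\varepsilon(k+X_{i-m})\big)\quad(n\ge2).$$
These measures have mass at most $2$, and they form a tight family by (W).

The part of the integral over $|y|>\ell$ has $L^{q/2}$ norm at most $C\pi(|y|>\ell)$. The remaining part is at most $2\sup_{|y|\le\ell}\Delta_N(y)$. Hence, as $N\to\infty$, both $\bar u_t(x)-\bar u^N_t(x)$ and $v_t(x)-v^N_t(x)$ tend to zero in probability, uniformly in $n$. With Step 1, this proves convergence of the finite-dimensional distributions.

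If $v_0$ is continuous in $L^q$, then $\sup_{|y|\le\ell}\|\Delta_N(y)\|_{q/2}\to0$ for every $\ell$. The two approximations then hold in $L^q$, uniformly in $n$, and so the $q$-th absolute moments converge. ∎
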